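\documentclass[11pt,a4paper]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sur}{Sur}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator*{\Avg}{Avg}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{theorem}{Theorem}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\newcommand{\A}{\mathbf{A}}
\newcommand{\ca}{\mathbf{c}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\XX}{\mathfrak{X}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cQ}{\mathcal{Q}}
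\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}

\begin{document}

\title{Cohen--Lenstra moments for class modules\\ of Drinfeld modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We determine the average number of surjections from the class module of a
Drinfeld module of rank $r$ onto a given $\mathbf{F}_q[t]$-module of dimension
at most $q^r-2$. The finite field, the base ring and the rank $r\geq 2$ are
arbitrary and fixed, and the Drinfeld modules are ordered by height. The answer
is the Cohen--Lenstra moment times a product of local factors. As a
consequence, the distribution of the $\p$-rank of the class module is
determined up to an explicit and very small error.

{\it Mathematics Subject Classification (2020)}: 11G09, 11R58, 11R29.
\end{abstract}

{\small
\tableofcontents
}

\section{Introduction and statement of the theorem}\label{intro}

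Fix a finite field $k$ with $q$ elements and an extension $K$ of $k(t)$ of finite
degree $n$. Write $R$ for the integral closure of $k[t]$ in $K$. The poles of
$t$ are the \emph{infinite} places of $K$, and $K_\infty$ is the product of the
completions at these places. For $a=(a_1,\ldots,a_r)\in R^r$ put
\[
	\varphi_a = t + a_1\tau + \cdots + a_r\tau^r, \qquad \tau(x)=x^q .
\]
If $R'$ is an $R$-algebra then $E_a(R')$ denotes the $k$-vector space $R'$, made
into a $k[t]$-module by letting $t$ act as $\varphi_a$. When $a_r\neq 0$ the
functor $E=E_a$ is a \emph{Drinfeld module of rank $r$} over $R$.

The exponential map $\exp_E\colon K_\infty\to E(K_\infty)$ is $k[t]$-linear,
continuous and open, and the \emph{class module}
\[
	H(E/R) = \frac{E(K_\infty)}{E(R)+\exp_E K_\infty}
\]
is finite \cite{Taelman10}, \cite[\S 1]{Taelman12}. Taelman's formula
\cite[Theorem 1]{Taelman12},
\[
	L(E/R) = \big[\,R:\exp_E^{-1}E(R)\,\big]\cdot \big|H(E/R)\big|,
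\]
writes a special $L$-value as a regulator times the characteristic polynomial
of $t$ on $H(E/R)$. The class module thus plays the part of a class group or of
a Tate--Shafarevich group. As with those groups, the formula does not separate
it from the regulator, and does not tell us what it usually looks like. This
paper is about the latter question.

For class groups the expected answer is given by the heuristics of Cohen and
Lenstra \cite{CohenLenstra}. In terms of moments, they say that in a family of
unit rank $u$ the average number of surjections from the class group onto $M$
is $(\#M)^{-u}$. The unit lattice $\exp_E^{-1}E(R)$ has rank $n$, which
suggests the value $(\#M)^{-n}$ for class modules. We will see that this is
right after a correction at each place.

\begin{definition}
Let $v$ be a place of $K$, with completion $K_v$ and valuation ring $\cO_v$. The
\emph{local module} at $v$ is
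\[
	\Phi_v(a) =
	\begin{cases}
		E_a(K_v)/E_a(\cO_v) & \text{if $v$ is finite and $a\in\cO_v^r$,}\\
		E_a(K_v) & \text{if $v$ is infinite and $a\in K_v^r$.}
	\end{cases}
\]
\end{definition}

Only the torsion of $\Phi_v(a)$ will matter, and it is often easy to find.

\begin{proposition}\label{local}
Let $r\geq 2$ and let $M$ be a finite $k[t]$-module.
\begin{enumerate}
\item If $v$ is finite and $v(a_r)<q^r-q^{r-1}$ then $\Phi_v(a)$ is torsion-free.
\item If $K_v=k((t^{-1}))$, $a\in\cO_v^r$ and $a_r\in\cO_v^\times$ then
$\Phi_v(a)$ is torsion-free.
\item If $a$ is as in the second statement except that $a_1\in -t+\cO_v$, then
$\#\Hom(M,\Phi_v(a))=\#M$.
\end{enumerate}
\end{proposition}

\begin{proof}
In all three cases, if $y\notin\cO_v$ then $a_ry^{q^r}$ is the dominant term of
$\varphi_a(y)$ and $\|\varphi_a(y)\|>\|y\|$. So the orbit of $y$ is unbounded. This
proves the first statement, and shows that in the other two all torsion lies in
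$\cO_v$. In the second case $\|\varphi_a(y)\|=\|ty\|>\|y\|$ for non-zero
$y\in\cO_v$, so there is no torsion. In the third case the homomorphisms
correspond to the solutions in $\cO_v^m$, with $m=\dim_k M$, of a system
\[
	y_j-y_j^q = t^{-1}P_j(y_1,\ldots,y_m) \qquad (1\leq j\leq m)
\]
where the $P_j$ are polynomials over $\cO_v$. By Hensel's lemma there is exactly
one solution above each point of $k^m$.
\end{proof}

We order Drinfeld modules by height, giving $a_i$ its natural weight $q^i-1$, and
we allow congruence conditions at finitely many places.

\begin{definition}
A \emph{system of local conditions} $U$ consists of a non-empty compact open
subset $U_v\subset\cO_v^r$ for every place $v$, with $U_v=\cO_v^r$ for almost all
$v$. For $e\geq 0$ we let $\cF_e(U)$ be the finite set of $a\in R^r$ with
$a_r\neq 0$ such that
\[
	a\in U_v \ \text{ for $v$ finite}, \qquad
	\big(t^{-(q^i-1)e}a_i\big)_i\in U_v\ \text{ for $v$ infinite.}
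\]
The \emph{local factor} $\gamma_v(M)$ of a finite $k[t]$-module $M$ is the mean
value of $\#\Hom(M,\Phi_v(a))$ over $a\in U_v$, for the Haar measure.
\end{definition}

The rescaling at the infinite places does not change the isomorphism class of
$\Phi_v(a)$. Our main result is the following.

\begin{theorem}\label{mainthm}
Assume that $r\geq 2$, or that $r=1$ and $R=k[t]$. Let $U$ be a system of local
conditions and $M$ a $k[t]$-module with $\dim_k M\leq q^r-2$. Then the product
$\prod_v\gamma_v(M)$ converges, and there is a $\delta>0$ such that
\[
	\Avg_{a\in\cF_e(U)} \#\Sur\big(H(E_a/R),M\big)
	= \frac{1}{(\#M)^{n}}\prod_v\gamma_v(M) + O(q^{-\delta e})
\]
as $e\to\infty$.
\end{theorem}

Here are two families in which the local factors can be evaluated. Take
$R=k[t]$ and $r\geq 2$. Let $\cS_e^1$ be the set of $a\in R^r$ such that
\[
	\deg a_i\leq (q^i-1)e \ \text{ for } i<r, \qquad
	a_r \text{ is squarefree of degree } (q^r-1)e .
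\]
Let $\cS_e^0$ be obtained from $\cS_e^1$ by subtracting $t^{(q-1)e+1}$ from $a_1$.
These families behave like the real and the imaginary quadratic fields,
respectively.

\begin{corollary}\label{corsquarefree}
Let $R=k[t]$, $r\geq 2$ and $u\in\{0,1\}$.
\begin{enumerate}
\item Let $M$ be a finite $k[t]$-module with $\dim_k M+\deg\p\leq q^r-2$ for every
prime $\p$ in its support. Then
\[
	\lim_{e\to\infty}\ \Avg_{a\in\cS_e^u}\#\Sur\big(H(E_a/R),M\big)=(\#M)^{-u}.
\]
\item Let $\p$ be a prime of $k[t]$. Put $\ell=q^{\deg\p}$ and
$J=\lfloor (q^r-2)/\deg\p\rfloor$, and let $0\leq \nu\leq J$. As $e\to\infty$,
every limit point of the proportion of $a\in\cS_e^u$ for which $H(E_a/R)$ has
$\p$-rank $\nu$ differs from the Cohen--Lenstra probability
\[
	\ell^{-\nu(\nu+u)}\prod_{i=1}^{\nu}(1-\ell^{-i})^{-1}
	\prod_{i>\nu+u}(1-\ell^{-i})
\]
by at most $12\,\ell^{-J(J+1)/2-uJ}$.
\end{enumerate}
\end{corollary}

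\begin{example}
Take $q=3$, $r=2$, $u=1$ and $\p=(t)$. Then $J=7$ and the error is at most
$12\cdot 3^{-35}$. So for all large $e$ the proportion of Drinfeld modules in
$\cS_e^1$ whose class module has no $t$-torsion is
\[
	0.84018911689192\ldots,
\]
in agreement with $\prod_{i\geq 2}(1-3^{-i})$.
\end{example}

The proof only needs one of the coefficients to vary, so it also applies to
families with good reduction at every finite place. The general statement is
Theorem \ref{boxes}. We single out the simplest case.

\begin{corollary}\label{corgood}
Let $M$ be a $k[t]$-module with $\dim_k M\leq q-2$ and let $\alpha\in k^\times$.
Let $E$ range over the Drinfeld modules $t+g\tau+\tau^2$ with $g\in k[t]$ of degree
$N$ and leading coefficient $\alpha$. Up to an error $O(q^{-\delta N})$ with
$\delta>0$, the average of $\#\Sur(H(E/k[t]),M)$ is
\[
	\begin{cases}
		1 & \text{if $\alpha=-1$ and $N\equiv 1 \pmod{q-1}$,}\\
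		1/\#M & \text{otherwise.}
	\end{cases}
\]
\end{corollary}

\begin{remark}
For comparison we recall what is known in the classical settings; see
\cite{Ellenberg} for a survey. For the odd part of the class groups of quadratic
number fields, the moment with $M=\mathbf{Z}/3\mathbf{Z}$ is the theorem of
Davenport and Heilbronn \cite{DH}. For Selmer groups of elliptic curves there are
the conjectures of \cite{BKLPR}, and a few first moments have been computed by
Bhargava and Shankar, starting with \cite{BS}. Over $k(t)$, Landesman and Levy
\cite{LL1,LL2}, building on \cite{EVW}, have computed moments of class groups and
of Selmer groups at primes different from the characteristic, provided that $q$
is sufficiently large in terms of the group. Theorem \ref{mainthm} has the same
shape as their results. It concerns groups killed by the characteristic, it
holds over every function field, and its range is explicit and non-trivial
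already for $q=2$.
\end{remark}

\begin{remark}
We know of no published result on the distribution of class modules in a family
of fixed rank. Caruso, Gazda and Lucas \cite{CGL} have studied the distribution of
Wieferich primes over Drinfeld modules of small height and large rank. The work
closest in method is that of Garton, Thunder and Weir \cite{GTW} on $a$-numbers
of hyperelliptic curves in characteristic three. Like them, we count pairs
consisting of an equation and a differential form that solves it, and we use
heights of subspaces. Their equation is linear over $K^q$, whereas ours is only
linear over $k$.
\end{remark}

\begin{remark}
We do not prove the full Cohen--Lenstra law. For given $q$ and $r$ the theorem
covers finitely many $M$, and we do not show that the proportions in Corollary
\ref{corsquarefree} converge. We also say nothing about primes of degree larger
than $q^r-2$. In particular it remains open whether a positive proportion of
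the Drinfeld modules of a given rank have trivial class module.
\end{remark}

\bigskip

We now sketch the proof of Theorem \ref{mainthm}. Put $Q=q^r$ and $m=\dim_k M$.

By duality (\S\ref{secduality}), a surjection from $H(E_a/R)$ onto $M$ is a tuple
$f$ of $m$ differential forms, linearly independent over $k$, such that
\begin{equation}\label{sketch}
	(t-\Theta)f+\ca(a_1f)+\cdots+\ca^r(a_rf)=0 .
\end{equation}
Here $\ca$ is the Cartier operator and $\Theta$ is a matrix over $k$ describing
$M$. We fix $f$ and ask for the probability that a random $a_r$ solves
(\ref{sketch}).

Since $K$ has degree $Q$ over $K^Q$, the unknown $a_r$ can be split into $Q$
unknown functions, and then (\ref{sketch}) becomes a system of $m$ linear
equations over $K$. The coefficients of this system have only about $1/Q$ times
the height of $f$. For $m\leq Q-2$ this is small enough to give an exact
local-global principle: there is a solution of the required height as soon as
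there is one at every place.

It remains to sum over $f$. To each $f$ we attach a subsheaf of $\cO^m$, of degree
$-w$, which records how the system degenerates. There are roughly $q^{mw}$ such
subsheaves (\S\ref{secestimates}) and each contributes $O(q^{-(Q-1)w})$. So, again
because $m\leq Q-2$, large $w$ can be discarded. Systems of rank less than $m$
turn out to be negligible. For those of rank $m$ we express local solvability as
a character sum, and summing over $f$ leaves exactly the homomorphisms from $M$
to the local modules (\S\ref{secaverage}).

\bigskip

\emph{Notation and conventions}

For $k[t]$-modules, $\Hom$ and $\Sur$ denote the sets of all and of all surjective
$k[t]$-linear maps. The $\p$-rank of $H$ is the dimension of $H/\p H$ over
$k[t]/\p$.

$X$ is the smooth projective curve over $k$ with function field $K$. It need not
be geometrically connected; degrees and dimensions are taken over $k$. We write
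$\cO$ for its structure sheaf, $\omega$ for its sheaf of differentials, and $\Omega$
for the space of rational differential forms. The polar divisor of $t$ is $S$, so
that $\deg S=n$.

$\A$ is the ring of ad\`eles of $K$. For a divisor $D$ we denote by $\A(D)$ the
group of ad\`eles with divisor at least $-D$, and we put $L(D)=K\cap\A(D)$ and
$\Omega(D)=H^0(\omega(D))$. Compact groups and their cosets carry the Haar measure
of total mass one.

\section{Class modules and differential forms}\label{secduality}

In this section we translate both sides of Theorem \ref{mainthm} into linear
algebra. For the Carlitz module, the description of the dual of the class module
by the Cartier operator goes back to \cite{TaelmanHR} and \cite{AT}.

\bigskip

Consider the residue pairing
\[
	\A\times\Omega\to k,\qquad
	\langle x,\eta\rangle=\sum_v\Tr_{k(v)/k}\Res_v(x_v\eta).
\]
By Serre duality it identifies $\Omega$ with the continuous dual of $\A/K$. The
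annihilator of $\A(-D)$ is $\Omega(D)$, and the annihilator of $\Omega(D)$ is
$K+\A(-D)$. The continuous dual of $K_\infty/R$ is the space $\Omega_R$ of forms
that are regular at all finite places. We use the same brackets for the induced
pairing of $m$-tuples.

The $q$-Cartier operator $\ca\colon\Omega\to\Omega$ is additive and surjective,
preserves regularity at every place, and satisfies
\[
	\ca(b^q\eta)=b\,\ca(\eta),\qquad
	\langle x^q,\eta\rangle=\langle x,\ca\eta\rangle .
\]
So the adjoint of $\varphi_a$ is $\varphi_a^*(\eta)=t\eta+\sum_i\ca^i(a_i\eta)$.

Let $M$ be a $k[t]$-module of dimension $m$. After the choice of a basis there is
an $m\times m$ matrix $\Theta$ over $k$ such that, for every $k[t]$-module $N$,
\[
	\Hom(M^\vee,N)=\{f\in N^m : tf=\Theta f\},\qquad
	\Hom(M,N)=\{x\in N^m: tx=\Theta^{\mathsf T}x\},
\]
where $M^\vee$ is the $k$-dual of $M$. We define mutually adjoint operators on
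$m$-tuples by
\[
	\Psi_a=\varphi_a-\Theta^{\mathsf T},\qquad \Psi_a^*=\varphi_a^*-\Theta .
\]

From now on $D$ is an effective divisor supported at the infinite places, and
\[
	d=\deg D,\qquad V=\Omega(D-S),\qquad V'=\Omega(D).
\]

\begin{definition}
A tuple $a\in\A^r$ is \emph{bounded by $D$} if $a_i\in\A((q^i-1)D)$ for all $i$.
\end{definition}

For such $a$ the operator $\Psi_a$ maps $\A(-D)^m$ to $\A(S-D)^m$. If moreover
$a\in R^r$ then $\Psi_a^*$ maps $V^m$ to $(V')^m$.

\begin{lemma}\label{contraction}
Let $a$ be bounded by $D$, let $v$ be an infinite place and let $P_v\subset K_v$ be
the $v$-component of $\A(-D)$. For all $j\geq 0$ the maps
\[
	\varphi_a\colon t^{-j}P_v\to t^{1-j}P_v,\qquad
	\Psi_a\colon (t^{-j}P_v)^m\to (t^{1-j}P_v)^m
\]
are bijective.
\end{lemma}

\begin{proof}
For $x\in P_v$ we have $\|a_ix^{q^i}\|\leq\|x\|$. Hence after division by $t$ either
map is the sum of the identity and an additive contraction.
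\end{proof}

\begin{proposition}\label{dual}
Let $a\in R^r$ be bounded by $D$. Then $\Sur(H(E_a/R),M)$ is in bijection with the
set of $f\in V^m$ that satisfy $\Psi_a^*f=0$ and whose coordinates are linearly
independent over $k$.
\end{proposition}

\begin{proof}
Let $t$ act on $\Omega_R$ by $\varphi_a^*$. The dual $H^\vee$ of $H(E_a/R)$ is the
annihilator of $\exp K_\infty$ in $\Omega_R$. We claim that it is the torsion
submodule of $\Omega_R$, and that it is contained in $V$.

Being finite, $H^\vee$ is torsion. Conversely let $\eta$ be torsion. The finitely
many forms $(\varphi_a^*)^j\eta$ annihilate a common neighbourhood of zero in
$K_\infty$. So for $x\in K_\infty$ and $j$ large
\[
	\langle\exp x,\eta\rangle=\langle\exp(t^{-j}x),(\varphi_a^*)^j\eta\rangle=0 .
\]
Next, $\exp K_\infty$ is an open submodule of $E_a(K_\infty)$. It contains
$t^{-j}P_v$ for large $j$, hence $tP_v$ by Lemma \ref{contraction}. Therefore
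$H^\vee$ annihilates $\A(S-D)$, and the claim follows.

Surjections onto $M$ correspond to injections of $M^\vee$ into $H^\vee$. By the
claim these are the same as injections of $M^\vee$ into $\Omega_R$, and all of them
have image in $V\subset\Omega_R$.
\end{proof}

For the local side we use the group of principal parts
$\XX=(\A/\A(-D))^m$. For $a\in\A^r$ bounded by $D$ put
\[
	N(a)=\{x\in\XX : \Psi_a x\in\A(S-D)^m\}.
\]

\begin{proposition}\label{localkernel}
$N(a)\cong\bigoplus_v\Hom(M,\Phi_v(a))$.
\end{proposition}

\begin{proof}
The group $\XX$ is a direct sum over the places, and so is $N(a)$. At a finite place
the summand is $\Hom(M,\Phi_v(a))$ by definition. At an infinite place it is
$\{x\in (K_v/P_v)^m:\Psi_ax\in (tP_v)^m\}$. By Lemma \ref{contraction} every such
class has a unique representative with $\Psi_ax=0$.
\end{proof}

\section{Three estimates}\label{secestimates}

The implied constants in this section depend only on $K$, $r$ and $m$. Fix
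$1\leq s\leq r$, put $Q=q^s$ and let $F\colon X\to X$ be the $Q$-th power Frobenius.
It is finite and flat of degree $Q$.

We will use two elementary facts. First, a subsheaf of $\cO^m$ has degree at
most zero. Second, if the generic fibre of a coherent sheaf $\cQ$ of rank
$m'\leq m$ is spanned by global sections, then $\cQ$ contains $\cO^{m'}$ with a
torsion quotient of dimension $\deg\cQ$. Hence
\begin{equation}\label{h0}
	\dim H^0(\cQ)\leq\deg\cQ+O(1).
\end{equation}

\begin{lemma}[Frobenius images]\label{sandwich}
For every line bundle $\cG$ there are line bundles $\cN_-$ and $\cN_+$, both of
degree $(\deg\cG)/Q+O(1)$, and injections
\[
	\cN_-^{\oplus Q}\to F_*\cG\to\cN_+^{\oplus Q}.
\]
\end{lemma}

\begin{proof}
For any single $\cG$ there are such injections for some $\cN_-$ and $\cN_+$. The
group $\Pic X/Q\Pic X$ is finite, and
$F_*(\cG\otimes\cN^{\otimes Q})=F_*\cG\otimes\cN$ by the projection formula.
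\end{proof}

The next lemma is a crude form of the count of subspaces of given height
\cite{Thunder}. We need it for subsheaves that are not necessarily saturated.

\begin{lemma}[Subsheaves]\label{subsheaves}
The number of coherent subsheaves of $\cO^m$ of degree $-w$ is
$O((w+1)^mq^{mw})$.
\end{lemma}

\begin{proof}
Let $\cJ$ be such a subsheaf, of rank $m'$, and put $\cJ_i=\cJ\cap\cO^i$. The
projection of $\cJ_i$ to the $i$-th coordinate is non-zero for exactly $m'$
indices $i$. For those it is $\cO(-Y_i)$, with $Y_i$ effective of some degree
$w_i$, and $\sum w_i=w$. For the other indices $\cJ_i=\cJ_{i-1}$. There are
$O((w+1)^m)$ choices for the $m'$ indices and the $w_i$.

At each of the $m'$ indices, $\cJ_i$ is determined by $\cJ_{i-1}$, the divisor $Y_i$
and a homomorphism $\cO(-Y_i)\to\cO^{i-1}/\cJ_{i-1}$. There are $O(q^{w_i})$ choices
for $Y_i$. The target of the homomorphism is globally generated, of degree
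$\sum_{j<i}w_j$ and of rank at most $m-m'$. By (\ref{h0}) the homomorphisms form a
space of dimension at most
\[
	\sum_{j<i}w_j+(m-m')w_i+O(1).
\]
In the resulting power of $q$ each $w_i$ occurs at most $1+(m'-1)+(m-m')=m$ times.
\end{proof}

Fix once and for all a separating element $z$ of $K$ over $k$, with polar divisor
$S_z$.

\begin{lemma}[Cartier operators have large rank]\label{rank}
Let $b_0,\ldots,b_r\in K$ be not all zero, and put
$\beta(\eta)=\sum_{i=0}^r\ca^i(b_i\eta)$. Let $\eta_0\in\Omega$ be non-zero. Then
$\beta$ has rank at least $(2q)^{-r}N-O(1)$ on the $k$-span $V_N$ of
$\eta_0,z\eta_0,\ldots,z^{N-1}\eta_0$.
\end{lemma}

\begin{proof}
Let $i$ be the largest index with $b_i\neq 0$. Suppose first that it is the only
one. The $z^l$ with $0\leq l<q^i$ form a basis of $K$ over $K^{q^i}$, so
$\beta(z^l\eta_0)\neq 0$ for one of them. Since
$\beta(z^{q^ij+l}\eta_0)=z^j\beta(z^l\eta_0)$, the rank is at least
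$\lfloor N/q^i\rfloor$.

Otherwise consider
\[
	\beta'(\eta)=\beta(z^{q^i}\eta)-z\beta(\eta)
	=\sum_{l<i}\ca^l\big((z^{q^i}-z^{q^l})b_l\eta\big).
\]
This operator has exactly one non-zero coefficient fewer than $\beta$, and
$\beta'(V_{N-q^i})\subset\beta(V_N)+z\beta(V_N)$. After at most $r$ such steps we are
in the first case.
\end{proof}

\section{Averaging over one coefficient}\label{secaverage}

We keep $s$, $Q=q^s$ and $F$ as above, and we assume
\[
	1\leq m\leq Q-2 .
\]
Fix an effective divisor $Z$, which will carry the congruence conditions, and
put $G=(Q-1)D-Z$. For $a$ bounded by $D$ and $h\in\A(G)$ we write $a+h$ for the
tuple obtained by adding $h$ to $a_s$. It is again bounded by $D$.

In this section and in Theorem \ref{boxes}, the implied constants and the positive
constants $C$, $\kappa$ and $\epsilon$ depend only on $K$, $r$ and $Z$. We assume
that $d=\deg D$ is large in terms of these data.

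\bigskip

For $x\in\XX$ let $Y_x$ be the smallest effective divisor such that $x$ is
represented by an element of $\A(Y_x-D)^m$, and put $\rho(x)=\deg Y_x$. Define
\[
	\mu_a(x)=\text{the measure of }\{h\in\A(G): x\in N(a+h)\}.
\]

\begin{lemma}\label{localtail}
There are $O(q^{(m+1)\rho})$ elements $x\in\XX$ with $\rho(x)=\rho$. For every
$a\in\A^r$ bounded by $D$ and every $B\geq 0$ we have
\[
	\sum_{\rho(x)\geq B}\mu_a(x)=O(q^{-B}).
\]
\end{lemma}

\begin{proof}
There are $O(q^\rho)$ choices for $Y_x$, and then at most $q^{m\rho}$ for $x$. The
set measured by $\mu_a(x)$ is empty or a coset of the group of $h\in\A(G)$ with
$hx^Q\in\A(S-D)^m$. This group is contained in $\A(G+Z+S-QY_x)$. So
$\mu_a(x)=O(q^{-Q\rho(x)})$, and we conclude since $m+1-Q\leq -1$.
\end{proof}

The rest of the section is devoted to the following mean value formula.

\begin{proposition}\label{meanvalue}
Let $a\in R^r$ be bounded by $D$. Then
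\[
	\Sigma(a):=\Avg_{h\in L(G)}\#\Sur\big(H(E_{a+h}/R),M\big)=O(1).
\]
Assume moreover that
\begin{equation}\label{nondeg}
	\text{$a_i\neq 0$ for some $1\leq i\leq r$ with $|i-s|=1$,\quad or\quad
	$r=1$ and $R=k[t]$.}
\end{equation}
Then for $1\leq B\leq\epsilon d$ we have
\[
	\Sigma(a)=\frac{1}{(\#M)^{n}}\sum_{\rho(x)\leq B}\mu_a(x)
	+O\big(q^{-B/2}+q^{CB-\kappa d}\big).
\]
\end{proposition}

For $f\in V^m$ let $p(f)$ be the proportion of $h\in L(G)$ with
$\Psi_{a+h}^*f=0$. Call $f$ \emph{independent} if its coordinates are linearly
independent over $k$. By Proposition \ref{dual},
\begin{equation}\label{swap}
	\Sigma(a)=\sum_{f\text{ independent}}p(f).
\end{equation}
We have $\Psi_{a+h}^*f=\Psi_a^*f+\ca^s(hf)$. The last term defines an $\cO$-linear
map
\[
	\alpha_f\colon F_*\cO(G)\to\omega(D)^m,\qquad h\mapsto\ca^s(hf),
\]
and this map determines $f$. Write its image as
\[
	\cI_f=\omega(D)\otimes\cJ_f \quad\text{with}\quad \cJ_f\subset\cO^m .
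\]
We put $w(f)=-\deg\cJ_f$, and call the rank of $\cJ_f$ the \emph{rank} of $f$. For
$c\in K^m$ we have
\begin{equation}\label{relations}
	\sum_j c_j\,\ca^s(hf_j)=\ca^s\Big(h\sum_j c_j^Qf_j\Big).
\end{equation}
So the rank of $f$ is the dimension of the $K^Q$-span of its coordinates. In
particular every $f$ of rank $m$ is independent.

\begin{lemma}[Local-global principle]\label{localglobal}
For every $f\in V^m$ the map $\alpha_f\colon L(G)\to H^0(\cI_f)$ is surjective, and
$H^1(\cI_f)=0$. Consequently
\[
	p(f)=
	\begin{cases}
		1/\#H^0(\cI_f) & \text{if $\Psi_a^*f\in H^0(\cI_f)$,}\\
		0 & \text{otherwise.}
	\end{cases}
\]
\end{lemma}

\begin{proof}
The space $H^1(\cI_f)$ is a quotient of $H^1(\cO(G))=0$. For the surjectivity it is
enough to show that $H^1(\cK)=0$, where $\cK$ is the kernel of $\alpha_f$. Let $m'$
be the rank of $f$ and put $b=(Q-1)d/Q$. Then $\cK$ has rank $Q-m'$, and
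\[
	\deg\cK=\deg F_*\cO(G)-\deg\cI_f\geq Qb-m'd-O(1).
\]
If $H^1(\cK)\neq 0$ then there is a non-zero map $\cK\to\omega$. Its kernel is a
subsheaf of $F_*\cO(G)$ of rank $Q-m'-1$ and of degree at least $\deg\cK-O(1)$. By
Lemma \ref{sandwich} such a subsheaf has degree at most $(Q-m'-1)b+O(1)$. Hence
\[
	(m'+1)b-m'd=\frac{Q-1-m'}{Q}\,d
\]
is bounded above. As $m'\leq Q-2$, this is impossible for large $d$.
\end{proof}

By Riemann--Roch it follows that for $f$ of rank $m'$
\begin{equation}\label{sizeI}
	\dim H^0(\cI_f)=m'd-w(f)+O(1).
\end{equation}

\begin{lemma}[Tail]\label{tail}
For all $B\geq 0$ we have
\[
	\sum_{w(f)\geq B}\frac{1}{\#H^0(\cI_f)}=O(q^{-B/2}).
\]
\end{lemma}

\begin{proof}
Fix a subsheaf $\cJ$ of rank $m'$ and degree $-w$ that occurs as some $\cJ_f$, and
put $\cI=\omega(D)\otimes\cJ$. Take $\cN_-$ as in Lemma \ref{sandwich} for
$\cG=\cO(G)$. An $f$ with $\cJ_f=\cJ$ is determined by the restriction of $\alpha_f$
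to $\cN_-^{\oplus Q}$. This restriction is a $Q$-tuple of sections of
$\cI\otimes\cN_-^{-1}$ which span the generic fibre. By (\ref{h0}),
\[
	\dim H^0(\cI\otimes\cN_-^{-1})\leq \frac{m'd}{Q}-w+O(1).
\]
So there are $O(q^{m'd-Qw})$ such $f$, and by (\ref{sizeI}) they contribute
$O(q^{-(Q-1)w})$. By Lemma \ref{subsheaves} the whole sum is at most a constant
times
\[
	\sum_{w\geq B}(w+1)^mq^{(m+1-Q)w}=O(q^{-B/2}).\qedhere
\]
\end{proof}

With $B=0$ this already gives $\Sigma(a)=O(1)$.

\begin{lemma}[Small rank]\label{smallrank}
Assume (\ref{nondeg}). The independent $f$ of rank less than $m$ with $w(f)\leq B$
contribute $O(q^{CB-\kappa d})$ to (\ref{swap}).
\end{lemma}

\begin{proof}
By Lemma \ref{subsheaves} we may fix $\cJ=\cJ_f$, of rank $m'<m$. Let
$W\subset K^m$ be its generic fibre. Write $W^{(q^i)}$ for the subspace spanned by
the coordinatewise $q^i$-th powers of the elements of $W$. Since $f$ is
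independent, (\ref{relations}) shows that $W$ lies in no hyperplane defined over
$k$. In particular $W$ is not defined over $k$. Considering a basis in reduced
echelon form, we find
\begin{equation}\label{twists}
	W^{(q^i)}\neq W^{(q^{i+1})}\quad\text{for all } i\geq 0 .
\end{equation}

Consider the $k$-vector spaces
\[
	V_W=V^m\cap\big(\Omega\otimes W^{(Q)}\big),\qquad
	V_W^0=\{f\in V_W:\Psi_a^*f\in\Omega\otimes W\}.
\]
By (\ref{relations}) every $f$ with $\cJ_f=\cJ$ lies in $V_W$, and if $p(f)\neq 0$
then it lies in $V_W^0$. Projection to $m'$ suitable coordinates gives
$\dim V_W\leq m'd+O(1)$. In view of (\ref{sizeI}), it suffices to show that $V_W^0$
has codimension at least $\kappa d-O(B)$ in $V_W$.

We first find a small basis of $W$. Every line bundle quotient of $\cJ$ has degree
at least $-B$, because its kernel has degree at most zero. Fix a closed point
$v_0$. By Serre duality there is an effective divisor $Y$ of degree $B+O(1)$ with
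$H^1(\cJ(Y-v_0))=0$. Then $\cJ(Y)$ is generated at $v_0$ by global sections. So $W$
has a basis in $L(Y)^m$, and $W^{(Q)}$ has a basis in $L(QY)^m$.

Let $y$ be a vector in the latter basis, and let $c\in K^m$ be orthogonal to $W$.
For $\eta\in\Omega$ we have
\[
	c\cdot\Psi_a^*(\eta y)=\sum_{i=0}^r\ca^i(b_i\eta),
	\qquad b_0=c\cdot(t-\Theta)y,\qquad
	b_i=a_i\sum_j c_j^{q^i}y_j\quad(i\geq 1).
\]
We claim that $y$ and $c$ can be chosen so that some $b_i$ is non-zero. If
$a_i\neq 0$ with $|i-s|=1$ then this follows from (\ref{twists}). Otherwise $r=1$
and $K=k(t)$, and if the claim fails then $(t-\Theta)W^{(q)}=W$. Let $\cW$ be the
subbundle of $\cO^m$ with generic fibre $W$. Its degree $-w_0$ is negative, since
$W$ is not defined over $k$. As $F^*\cW$ is saturated in $\cO^m$, the cokernel of
$t-\Theta\colon F^*\cW\to\cW(S)$ injects into that of
$t-\Theta\colon\cO^m\to\cO(S)^m$. Comparing dimensions gives
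$(q-1)w_0+m'\leq m\leq q-2$, a contradiction. This proves the claim.

By Riemann--Roch there is a non-zero $\eta_0\in\Omega(D-S-QY-NS_z)$ with
$N=d/\deg S_z-O(B)$. The tuples $z^j\eta_0y$ with $0\leq j<N$ lie in $V_W$. The map
$f\mapsto c\cdot\Psi_a^*f$ vanishes on $V_W^0$, and by Lemma \ref{rank} it has rank
at least $(2q)^{-r}N-O(1)$ on their span.
\end{proof}

\begin{lemma}[Full rank]\label{fullrank}
For $1\leq B\leq\epsilon d$ we have
\[
	\sum_{f\text{ of rank }m}p(f)=\frac{1}{(\#M)^{n}}\sum_{\rho(x)\leq B}\mu_a(x)
	+O\big(q^{-B/2}+q^{CB-\kappa d}\big).
\]
\end{lemma}

\begin{proof}
Choose a non-trivial additive character $\psi$ of $k$. For $x\in\XX$ and $f\in V^m$
put
\[
	\chi(x,f)=\int_{\A(G)}\psi\big(\langle\Psi_{a+h}x,f\rangle\big)\,dh .
\]
This does not depend on the representative of $x$. Let $\XX_f$ be the group of $x$
with $\langle hx^Q,f\rangle=0$ for all $h\in\A(G)$. Then $\chi(x,f)$ equals
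$\psi(\langle x,\Psi_a^*f\rangle)$ for $x\in\XX_f$, and vanishes for other $x$.

Let $f$ have rank $m$. The quotient $\omega(D)^m/\cI_f$ is a torsion sheaf. Since
$H^1(\cI_f)=0$, its space of sections is $(V')^m/H^0(\cI_f)$, of dimension $w(f)$. By
local duality, and because $\tau$ and $\ca$ are adjoint, the dual of this space is
$\XX_f$. So Lemma \ref{localglobal} and the orthogonality of characters give
\begin{equation}\label{charsum}
	p(f)=\frac{1}{(\#V')^m}\sum_{x\in\XX}\chi(x,f),
	\qquad \frac{\#\XX_f}{(\#V')^m}=\frac{1}{\#H^0(\cI_f)} .
\end{equation}

We sum (\ref{charsum}) over all $f$ of rank $m$, and make two changes to the range
of summation. First we drop the $x$ with $\rho(x)>B$. The group $\XX_f$ is a module
over $\A(0)$, and $x$ generates a module of dimension $\rho(x)$. So such $x$ only
occur when $w(f)>B$, and by Lemma \ref{tail} the error is $O(q^{-B/2})$.

Second, we add the $f$ of rank less than $m$. For such $f$ some coordinate $f_j$ lies
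in the $K^Q$-span of the others, which is a proper $K^Q$-subspace of $\Omega$. Hence
$\ca^s(bf_j)=0$ for some $b\in K^\times$ depending only on the other coordinates.
The space $V$ contains a space $V_N$ as in Lemma \ref{rank} with
$N=d/\deg S_z-O(1)$. So these $f$ form a proportion $O(q^{-\kappa d})$ of $V^m$. As
$q^{O(B)}$ values of $x$ remain, the error is $O(q^{CB-\kappa d})$.

We are left with
\[
	\frac{1}{(\#V')^m}\sum_{\rho(x)\leq B}\ \int_{\A(G)}\ \sum_{f\in V^m}
	\psi\big(\langle\Psi_{a+h}x,f\rangle\big)\,dh .
\]
The inner sum is $(\#V)^m$ if $\Psi_{a+h}x\in(K+\A(S-D))^m$, and zero otherwise.
Now $\Psi_{a+h}x$ lies in $\A(q^rY_x+S-D)^m$, and for $\epsilon$ small enough the
divisor $q^rY_x+S-D$ has negative degree. So the condition is equivalent to
$\Psi_{a+h}x\in\A(S-D)^m$, that is, to $x\in N(a+h)$. The integral is therefore
$(\#V)^m\mu_a(x)$. Finally $(\#V/\#V')^m=q^{-nm}=(\#M)^{-n}$.
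\end{proof}

\begin{proof}[Proof of Proposition \ref{meanvalue}]
Split the sum (\ref{swap}) according to the rank of $f$. Lemma \ref{fullrank}
evaluates the part of rank $m$. Lemmas \ref{tail} and \ref{smallrank} bound the
rest.
\end{proof}

\section{Proof of the main result}\label{secproof}

We first let several coefficients move at once.

\begin{theorem}\label{boxes}
Let $I$ be a non-empty subset of $\{1,\ldots,r\}$ with largest element $s$. Let
$a^0\in R^r$ be bounded by $D$, and consider the subset
\[
	\cU=a^0+\prod_{i\in I}\A\big((q^i-1)D-Z\big)
\]
of $\A^r$, in which the coordinates outside $I$ are fixed. Assume that $s-1\in I$, or
that $s<r$ and $a^0_{s+1}\neq 0$, or that $r=1$ and $R=k[t]$. If
$\dim_kM\leq q^s-2$ then
\[
	\Avg_{a\in\cU\cap K^r}\#\Sur\big(H(E_a/R),M\big)
	=\frac{1}{(\#M)^{n}}\int_{\cU}\prod_v\#\Hom(M,\Phi_v(a))\,da+O(q^{-\delta d}),
\]
where $\delta>0$ depends only on $K$, $r$ and $Z$. The integral is finite.
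\end{theorem}

\begin{proof}
We may assume $M\neq 0$. Take $B=\epsilon'd$ with $\epsilon'>0$ small, so that the error
term in Proposition \ref{meanvalue} is $O(q^{-\delta d})$. The left-hand side is the
average of $\Sigma(a)$ over $\cU\cap K^r$. Condition (\ref{nondeg}) fails for a
proportion $O(q^{-d})$ of these $a$, and for those both $\Sigma(a)$ and
$\sum_x\mu_a(x)$ are $O(1)$. So the left-hand side equals
\[
	\frac{1}{(\#M)^{n}}\sum_{\rho(x)\leq B}\ \Avg_{a\in\cU\cap K^r}\mu_a(x)
	+O(q^{-\delta d}).
\]
Put $G_i=(q^i-1)D-Z$. The number $\mu_a(x)$ depends on $a_i$ only modulo
$\A(G_i-q^iY_x)$. For $\epsilon'$ small, $L(G_i)$ surjects onto
$\A(G_i)/\A(G_i-q^iY_x)$ by Riemann--Roch. Hence each average may be replaced by the
integral over $\cU$. By Lemma \ref{localtail} we may then extend the sum to all $x$,
and the complete sum is finite. Finally
\[
	\sum_{x\in\XX}\int_\cU\mu_a(x)\,da=\int_\cU\#N(a)\,da,
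\]
and we conclude by Proposition \ref{localkernel}.
\end{proof}

The set $\cU$ is a product over the places, and every factor of the integrand is at
least one. So by monotone convergence the integral in Theorem \ref{boxes} is the
product of the corresponding local integrals.

\begin{proof}[Proof of Theorem \ref{mainthm}]
Choose $Z$ such that $\prod_vU_v$ is a union of cosets of $\A(-Z)^r$. Take $D=eS$ and
$I=\{1,\ldots,r\}$, and undo the rescaling at the infinite places. For large $e$,
Riemann--Roch shows that each coset gives a set $\cU$ as in Theorem \ref{boxes}, and
that all these sets have the same number of points in $K^r$. Averaging Theorem
\ref{boxes} over the cosets gives the desired formula, except that the tuples with
$a_r=0$ are included. These form a proportion $O(q^{-(q^r-1)d})$, and by Proposition
\ref{dual} each of them has $O(q^{md})$ surjections. So they can be removed at the
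cost of $O(q^{-d})$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corsquarefree}]
Let $\cS_{e,B}^u\supset\cS_e^u$ be the family in which we only require
$v(a_r)\leq 1$ for the finite places $v$ of degree at most $B$. It has the form
$\cF_{e+1}(U)$ for a system of local conditions $U$. By Proposition \ref{local} we
have $\gamma_\infty(M)=(\#M)^{1-u}$, and $\gamma_v(M)=1$ for finite $v$ of degree at
most $B$. The remaining factors form the tail of a convergent product. So Theorem
\ref{mainthm} gives
\begin{equation}\label{truncated}
	\lim_{B\to\infty}\ \lim_{e\to\infty}\ \Avg_{\cS_{e,B}^u}\#\Sur(H,M)=(\#M)^{-u}
	\qquad\text{if }\dim_kM\leq q^r-2,
\end{equation}
where we write $H$ for $H(E_a/R)$. At least half of the polynomials of a given
degree are squarefree, and a proportion $O(q^{-B})$ is divisible by the square of a
prime of degree larger than $B$. Hence the complement of $\cS_e^u$ in $\cS_{e,B}^u$
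has relative size $O(q^{-B})$.

For the first statement we must show that this complement contributes a negligible
amount to (\ref{truncated}). Let $j\geq 1$, and let $\p$ range over the support of $M$.
If all the $\p$-ranks of $H$ are at most $j$ then $\#\Sur(H,M)\leq(\#M)^j$. If some
$\p$-rank exceeds $j$ then
\[
	\#\Sur(H,M)\leq q^{-j}\,\#\Hom(H,M\oplus k[t]/\p).
\]
The right-hand side has average $O(q^{-j})$, by Theorem \ref{mainthm} applied to
$\cS_{e,0}^u$ and the submodules of $M\oplus k[t]/\p$. So the complement contributes
$O((\#M)^jq^{-B}+q^{-j})$. We let $B$ and then $j$ tend to infinity.

For the second statement let $\sigma$ be the $\p$-rank of $H$. Write
$\binom{i}{j}_\ell$ for the Gaussian binomial coefficient and put
$\pi_j=\prod_{i=1}^j(1-\ell^{-i})$. For $N\geq 1$ one has the standard identity
\[
	\sum_{j=0}^{i}(-1)^j\ell^{j(j-1)/2}\binom{N}{j}_{\!\ell}
	=(-1)^i\ell^{i(i+1)/2}\binom{N-1}{i}_{\!\ell}.
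\]
Taking $N=\sigma-\nu$ and multiplying by $\binom{\sigma}{\nu}_\ell$, we see that the
partial sums of
\[
	\sum_{j\geq 0}(-1)^j\ell^{j(j-1)/2}\binom{\nu+j}{\nu}_{\!\ell}
	\binom{\sigma}{\nu+j}_{\!\ell}
\]
are alternately upper and lower bounds for the indicator function of
$\sigma=\nu$. Now $\binom{\sigma}{i}_\ell=\#\Sur(H,(k[t]/\p)^i)/(\ell^{i^2}\pi_i)$. So
for $\nu+j\leq J$ the average of the $j$-th term tends, in the sense of
(\ref{truncated}), to $(-1)^jT_j$ with
\[
	T_j=\frac{\ell^{-\nu(\nu+u)}}{\pi_\nu}\cdot
	\frac{\ell^{-j(j+1)/2-(\nu+u)j}}{\pi_j}.
\]
It follows that every limit point of the proportion in question lies between
$\sum_{j<J-\nu}(-1)^jT_j$ and $\sum_{j\leq J-\nu}(-1)^jT_j$. The $T_j$ are
non-increasing, so the complete sum $\sum_j(-1)^jT_j$ lies between the same bounds.
By Euler's identity this sum is the stated probability. The two bounds differ by
\[
	T_{J-\nu}=\frac{\ell^{-J(J+1)/2-uJ-\nu(\nu-1)/2}}{\pi_\nu\,\pi_{J-\nu}},
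\]
and $\pi_\nu\pi_{J-\nu}\geq\prod_{i\geq 1}(1-2^{-i})^2>1/12$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corgood}]
Apply Theorem \ref{boxes} with $r=2$, $I=\{1\}$ and $a^0=(\alpha t^N,1)$. Take
$D=d\infty$ with $d=\lceil N/(q-1)\rceil$, and $Z=((q-1)d-N+1)\infty$. Only finitely
many $Z$ occur. By Proposition \ref{local} the finite places contribute $1$. It
remains to average $\#\Hom(M,E(K_\infty))$ over the $g\in k((t^{-1}))$ with leading
term $\alpha t^N$.

Let $y$ be an element of largest absolute value in a non-zero finite submodule of
$E(K_\infty)$. Then $\|ty+gy^q+y^{q^2}\|\leq\|y\|$. We cannot have
$\|gy^q\|<\|ty\|$, for then $\|y\|<1$ and $ty$ is the dominant term. If
$\|gy^q\|>\|ty\|$ then $\|y\|^{q^2-q}=\|g\|$ and $\|g+y^{q^2-q}\|\leq 1$. In that case
the coefficient of $t^i$ in $g$ vanishes whenever $0<i<N$ and $q\nmid i$. Such $g$
have measure $O(q^{-N/2})$. We may ignore them, since $E$ has rank two and hence
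$\#\Hom(M,E(K_\infty))\leq(\#M)^2$.

For the other $g$ we must have $\|gy^q\|=\|ty\|$ and $\|t+gy^{q-1}\|<\|t\|$. Then
$-t/g=\lambda^{q-1}$ for some $\lambda\in K_\infty$ with $\|\lambda\|=\|y\|$. Now $-t/g$
is a $(q-1)$-th power exactly when $\alpha=-1$ and $N\equiv 1\pmod{q-1}$. If it is
not, then $E(K_\infty)$ is torsion-free and the local factor is $1$. If it is, then
all torsion lies in $\lambda k[[t^{-1}]]$, and
\[
	\lambda^{-1}(t+g\tau+\tau^2)\lambda=t-t\tau+\lambda^{q^2-1}\tau^2
\]
with $\|\lambda\|\leq 1$. Hensel's lemma, as in the proof of Proposition \ref{local},
shows that the local factor is $\#M$.
\end{proof}

\end{document}
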